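\documentclass[12pt,a4paper]{article}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ex}{\mathrm{ex}}

\title{Asymptotically optimal Tur\'an densities of $r$-graphs on $r+2$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi(r,t,k)$ be the limiting maximum density of an $r$-uniform hypergraph in which every $r+t$ vertices span fewer than $k$ edges. Averaging gives $\pi(r,t,k)\le (k-1)/\binom{r+t}{t}$. Pikhurko, Yang and Zhu showed that for $t=1$ this bound is asymptotically attained when $k/\log r\to\infty$.

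We obtain two results for larger $t$.
\begin{itemize}
\item For all $r\ge2$ and $5\le k\le\binom{r+2}{2}$,
$$\pi(r,2,k)=\bigl(1-O(k^{-1/9})\bigr)\frac{k-1}{\binom{r+2}{2}},$$
with an absolute implied constant. This solves the Brown--Erd\H os--S\'os problem on $r+2$ vertices asymptotically whenever $k\to\infty$, however slowly compared with $r$.
\item For every $t$ up to a constant multiple of $r$, the averaging bound is asymptotically attained when $k>2^t$ and $k/(t\log r)\to\infty$. In particular, if also $t\ge2\log\log r$, then at $k=2^t+1$ the density jumps from zero to essentially the averaging bound.
\end{itemize}
\end{abstract}

\noindent\textbf{Keywords.} Tur\'an density; Brown--Erd\H os--S\'os problem; hypergraph; generalized Sidon set; random polynomial

\section{Introduction and main results}

For a family $\mathcal H$ of $r$-uniform hypergraphs, or $r$-graphs, let $\ex(n,\mathcal H)$ be the largest number of edges in an $n$-vertex $r$-graph with no subgraph in $\mathcal H$. The ratio $\ex(n,\mathcal H)/\binom nr$ does not increase with $n$~\cite{KNS}, and its limit $\pi(\mathcal H)$ is the \emph{Tur\'an density} of $\mathcal H$.

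Brown, Erd\H os and S\'os~\cite{BES} asked how many edges force some $v$ vertices to span at least $k$ edges. Let $\mathcal H_k^{v}$ be the family of $r$-graphs with $v$ vertices and $k$ edges, and put
$$\pi(r,t,k)=\pi(\mathcal H_k^{r+t}).$$
Suppose that $t\le r$. The complete $r$-partite $r$-graph with $t$ parts of size two and $r-t$ parts of size one has $r+t$ vertices and $2^t$ edges. Hence $\pi(r,t,k)=0$ for $k\le2^t$, by a theorem of Erd\H os~\cite{Erdos}. In the remaining range, monotonicity gives
\begin{equation}\label{eq:average}
\pi(r,t,k)\le\frac{\ex(n,\mathcal H_k^{r+t})}{\binom nr}\le\frac{k-1}{\binom{r+t}{t}}
\qquad\text{for all }n\ge r+t.
\end{equation}
We study how close \eqref{eq:average} is to the truth when the uniformity is large.

Earlier work on this question concerns $t=1$. There the family consists of a single $r$-graph $H_k^r$, and the slightly stronger bound $\pi(H_k^r)\le(k-2)/r$ is known; see~\cite{MT}. Frankl and F\"uredi~\cite{FF} gave an exponentially small lower bound on $\pi(H_3^r)$. Sidorenko~\cite{Sid} raised it to $r^{-2}$, Clemen~\cite{Clemen} gained a factor of order $\sqrt{\log r}$, and Yang and Zhu~\cite{YZ} proved $\pi(H_3^r)=r^{-1+o(1)}$. The last paper also treats growing $k$ by means of Sidorenko's circular construction. It has since been superseded by the following theorem.

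\begin{theorem}[Pikhurko, Yang and Zhu~\cite{PYZ}]\label{thm:PYZ}
Let $3\le k\le r+1$ and $r\to\infty$. Then $\pi(H_3^r)\ge(1/e-o(1))/r$. If $k\to\infty$, then $\pi(H_k^r)\ge(1/2-o(1))k/r$. If $k/\log r\to\infty$, then $\pi(H_k^r)=(1+o(1))k/r$.
\end{theorem}

The threshold $\log r$ is where concentration stops being enough. In the usual deletion argument, each edge lies in polynomially many sets that must not be overloaded, and each of them is overloaded with probability $e^{-O(k)}$. Below this threshold the construction in~\cite{PYZ} uses quadrics, and it loses a factor of two because about half of all lines miss a quadric.

Our main result determines the density asymptotically for $t=2$, with neither a logarithmic threshold nor a constant-factor loss.

\begin{theorem}\label{thm:two}
There is an absolute constant $C$ such that, for all $r\ge2$ and $5\le k\le\binom{r+2}{2}$,
$$\bigl(1-Ck^{-1/9}\bigr)\frac{k-1}{\binom{r+2}{2}}\le\pi(r,2,k)\le\frac{k-1}{\binom{r+2}{2}}.$$
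\end{theorem}

Thus, for one large fixed $k$ and every large $r$, there are arbitrarily large $r$-graphs in which no $r+2$ vertices span $k$ edges, while the average $(r+2)$-set spans more than $0.99k$ edges.

Above the logarithmic threshold we can treat general $t$, including $t$ that grows with $r$.

\begin{theorem}\label{thm:general}
There is an absolute constant $C$ such that, for all $t\ge1$, $r\ge Ct$ and $2^t<k\le\binom{r+t}{t}$,
$$\left(1-C\sqrt{\frac{t\log(rk)}{k}}\right)\frac{k-1}{\binom{r+t}{t}}\le\pi(r,t,k)\le\frac{k-1}{\binom{r+t}{t}}.$$
\end{theorem}

By \eqref{eq:average}, both theorems also estimate the Tur\'an number itself, for every number of vertices.

\begin{corollary}\label{cor:applications}
Let $r\to\infty$, and let $t=t(r)\le r/C$ and $k=k(r)$ satisfy $2^t<k\le\binom{r+t}{t}$, where $C$ is the constant in Theorem~\ref{thm:general}. Then, uniformly for $n\ge r+t$,
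$$\ex(n,\mathcal H_k^{r+t})=(1+o(1))\,\frac{k}{\binom{r+t}{t}}\binom nr$$
in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $t=2$ and $k\to\infty$;
\item $k/(t\log r)\to\infty$;
\item $t\ge2\log\log r$.
\end{enumerate}
\end{corollary}

Our methods stop short in two places. They do not give the sharp constant for a fixed $k$; in particular, we do not decide whether $r\pi(H_3^r)\to1$. They also leave open whether \eqref{eq:average} is asymptotically attained when $3\le t<2\log\log r$ and $k\to\infty$ with $k=O(t\log r)$.

\medskip
\noindent\textbf{Notation.} We write $[n]=\{1,\ldots,n\}$, and $|G|$ is the number of edges of $G$. Logarithms are natural unless a base is shown. All implied constants are absolute.

\subsection*{Organization and proof outline}

Section~\ref{sec:two} contains the proof of Theorem~\ref{thm:two}. We distribute the vertices into boxes, label the boxes by points of $\F_q^2$, and select edges by the sum of their labels. Checksums of this kind appear in~\cite{GS,KR,FR,YZ}. Our labels lie on a union of parabolas, chosen so that no element of $\F_q^2$ has many more representations as a sum of two labels than the average element. This choice is due to Ruzsa~\cite{Ruzsa} and was developed by Cilleruelo, Ruzsa and Vinuesa~\cite{CRV}.

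A checksum alone fails for bounded $k$, because a typical $r$-set meets some box in an unbounded number of vertices. We therefore let each box count only its first $\Lambda$ vertices and treat the others separately, as in the overflow area of a hash table. The set of these surplus vertices is encoded by the solution of a random linear system, a variant of the circuit vectors of~\cite{PYZ}. We evaluate two random polynomials at this solution, in the spirit of Bukh's random algebraic method~\cite{Bukh}, and add the values to the same checksum. B\'ezout's theorem then controls the edges that lose a surplus vertex. This control is wasteful by a constant factor, but it affects only a lower-order term.

Section~\ref{sec:general} proves Theorem~\ref{thm:general} and Corollary~\ref{cor:applications}. The construction there is random. The point that needs care is that it must survive a blow-up, which imposes a condition on sets of every size between $r+1$ and $r+t$.

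\section{Results for \texorpdfstring{$r+2$}{r+2} vertices}\label{sec:two}

We deduce Theorem~\ref{thm:two} from the following estimate, in which all parameters are explicit.

\begin{theorem}\label{thm:finite}
Let $r\ge2$, $m$, $\Lambda$ and $K$ be positive integers, and let $q\ge\max\{6m^2,\sqrt r,100\}$ be a prime. Suppose that
\begin{equation}\label{eq:K}
K\ge\tfrac12(\Lambda+2)^2\bigl(m^2+9m^{3/2}+64m+512\bigr).
\end{equation}
Let $\theta$ be the probability that a binomial random variable with parameters $r$ and $1/(mq)$ is at least $\Lambda$. Then
$$\pi(r,2,K+1)\ge\left(1-\frac1r\right)\left(1-\frac{r\theta+3}{q}\right)\frac1{q^2}.$$
\end{theorem}

We begin with three lemmas. The first adapts the blow-up argument of~\cite{Sid} to the family $\mathcal H_k^{r+t}$.

\begin{lemma}\label{lem:blowup}
Let $K\ge2^t$ be an integer. Let $G$ be an $r$-graph on $[N]$ in which, for each $j\in[t]$, every $r+j$ vertices span at most $2^{j-t}K$ edges. Then
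$$\pi(r,t,K+1)\ge\frac{r!\,|G|}{N^r}\ge\left(1-\frac{r^2}{2N}\right)\frac{|G|}{\binom Nr}.$$
\end{lemma}

\begin{proof}
Replace every vertex by a part of size $n$, and every edge by all transversals of its parts. The density of this blow-up tends to $r!|G|/N^r$ as $n\to\infty$.

Consider $r+t$ of its vertices. Suppose that they meet exactly $r+j$ parts, with multiplicities $n_1,\ldots,n_{r+j}$. If $j<0$, they span no edge. Otherwise $\sum_i(n_i-1)=t-j$, so each edge of $G$ on these parts gives at most $\prod_i n_i\le2^{t-j}$ edges. There are at most $2^{j-t}K$ such edges of $G$; for $j=0$ this holds because $K\ge2^t$. Thus the $r+t$ vertices span at most $K$ edges.

The second inequality follows from $\prod_{i<r}(1-i/N)\ge1-r^2/(2N)$.
\end{proof}

The second lemma is the standard Chernoff bound; see~\cite[Theorem~2.1]{JLR}.

\begin{lemma}\label{lem:chernoff}
If $X$ is binomial and $\EE X\le\mu\le a$, then $\PP(X\ge a)\le(e\mu/a)^ae^{-\mu}$. In particular, if $\EE X\le(1-\delta)a$ with $0<\delta<1$, then $\PP(X\ge a)\le e^{-\delta^2a/2}$.
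\end{lemma}

The third lemma is essentially from~\cite{CRV}, and we prove it in the form we need. For $a\in\F_q\setminus\{0\}$ and $x\in\F_q$, put
$$\gamma(a,x)=(x,\,x^2/a)\in\F_q^2.$$

\begin{lemma}\label{lem:parabolas}
Let $q\ge6m^2$ be a prime. There is an $m$-set $\mathcal A\subseteq\F_q\setminus\{0\}$ such that, for every $c\in\F_q^2$, at most $m^2+9m^{3/2}$ ordered pairs $(B,B')\in(\mathcal A\times\F_q)^2$ satisfy $\gamma(B)+\gamma(B')=c$.
\end{lemma}

\begin{proof}
Let $\chi$ be the quadratic character of $\F_q$, with $\chi(0)=0$, and write $c=(c_1,c_2)$. Suppose that $a$, $b$ and $a+b$ are nonzero. The equation $\gamma(a,x)+\gamma(b,y)=c$ is equivalent to $y=c_1-x$ together with
$$(a+b)x^2-2ac_1x+ac_1^2-abc_2=0.$$
The discriminant is $4ab((a+b)c_2-c_1^2)$, so the number of solutions is
\begin{equation}\label{eq:solutions}
1+\chi(ab)\,\chi\bigl((a+b)c_2-c_1^2\bigr).
\end{equation}

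For $u\in\F_q$ and $2\le \ell\le2m$, define
$$T_\ell(u)=\sum_{i,j\in[m],\ i+j=\ell}\chi\bigl((u+i)(u+j)\bigr).$$
Call $u$ \emph{allowed} if $u+i\ne0$ for all $i\in[m]$ and $2u+\ell\ne0$ for all $2\le\ell\le2m$. At least $q-3m\ge q/2$ values are allowed. For an allowed $u$, take $\mathcal A=\{u+1,\ldots,u+m\}$. Summing \eqref{eq:solutions} and grouping the terms by $a+b$, we see that every $c$ has at most $m^2+\sum_\ell|T_\ell(u)|$ representations.

When $i+j=i'+j'$, the polynomial $(u+i)(u+j)(u+i')(u+j')$ in $u$ is a square only if $\{i,j\}=\{i',j'\}$. For a fixed $\ell$ this happens for at most $2m$ quadruples. Weil's bound~\cite[Theorem~5.41]{LN} gives $|\sum_u\chi(P(u))|\le3\sqrt q$ for every monic quartic $P$ that is not a square. Therefore
$$\sum_{u\in\F_q}T_\ell(u)^2\le2mq+3m^2\sqrt q\le5mq.$$
By Cauchy--Schwarz, $\sum_u\sum_\ell|T_\ell(u)|\le2mq\sqrt{5m}$. Hence some allowed $u$ satisfies $\sum_\ell|T_\ell(u)|\le4\sqrt5\,m^{3/2}\le9m^{3/2}$.
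\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:finite}]
Let $N=r^3$, and take $\mathcal A$ from Lemma~\ref{lem:parabolas}. The $mq$ elements of $\mathcal A\times\F_q$ are called \emph{boxes}. We make the following choices uniformly and independently:
\begin{itemize}
\item a box for each vertex of $[N]$;
\item for each $0\le s\le r+2$, a matrix $M_s\in\F_q^{s\times N}$ and a vector $b_s\in\F_q^s$;
\item for each $0\le s\le r+2$, two polynomials $f_s,g_s\in\F_q[z_1,\ldots,z_N]$ of total degree at most $16$.
\end{itemize}

For $S\subseteq[N]$, let $n_B(S)$ be the number of vertices of $S$ in the box $B$, and put
$$w_B(S)=\min\{n_B(S),\Lambda\},\qquad \sigma(S)=\sum_Bw_B(S)\gamma(B)\in\F_q^2.$$
A vertex $v\in S$ is \emph{surplus} in $S$ if at least $\Lambda$ vertices of $S$ are smaller than $v$ and lie in the box of $v$. Let $O(S)$ be the set of surplus vertices. Each box $B$ contains exactly $n_B(S)-w_B(S)$ of them.

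Call an $s$-set $O\subseteq[N]$ with $s\le r+2$ \emph{regular} if the columns of $M_s$ indexed by $O$ are linearly independent and the unique solution $z_O\in\F_q^N$ of $M_sz=b_s$ supported within $O$ has support exactly $O$. The empty set is regular, with $z_\emptyset=0$. Distinct regular sets give distinct vectors $z_O$. For a regular $s$-set $O$, put
$$\psi(O)=\bigl(f_s(z_O),\,g_s(z_O)\bigr).$$
Let $G_0$ consist of the $r$-sets $A\subseteq[N]$ such that
\begin{equation}\label{eq:edge}
O(A)\text{ is regular}\qquad\text{and}\qquad\sigma(A)+\psi(O(A))=0.
\end{equation}

\begin{claim}\label{claim:density}
Every $r$-set $A$ satisfies $\PP(A\in G_0)\ge q^{-2}\bigl(1-(r\theta+2)/q\bigr)$.
\end{claim}

\begin{proof}
Expose the boxes, and let $s=|O(A)|$. The relevant $s\times s$ submatrix of $M_s$ is invertible with probability $\prod_{i=1}^s(1-q^{-i})\ge1-2/q$. Given this, the $s$ coordinates of the solution are independent and uniform. Thus $O(A)$ is regular with probability at least $1-(s+2)/q$.

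A vertex is surplus only if at least $\Lambda$ other vertices of $A$ share its box, so $\EE|O(A)|\le r\theta$. Finally, once the boxes and the linear systems are fixed and $O(A)$ is regular, the constant terms of $f_s$ and $g_s$ make $\psi(O(A))$ uniform on $\F_q^2$.
\end{proof}

We next single out some rare degenerate sets. Let $S$ have size $r+1$ or $r+2$, and write $u=|O(S)|$ and $\sigma(S)=(c_1,c_2)$. Say that $j\in\{1,2\}$ is \emph{active} for $S$ if $O(S)$ contains a regular set of size $u-j$. In that case the columns of $M_{u-j}$ indexed by $O(S)$ have rank $u-j$. Hence
$$\Pi_j=\{z\in\F_q^N:\ \operatorname{supp}z\subseteq O(S),\ M_{u-j}z=b_{u-j}\}$$
is an affine space of dimension $j$. It contains $z_O$ for every regular $(u-j)$-subset $O$ of $O(S)$.

Choose an affine parametrization of $\Pi_j$ that depends only on the boxes and the linear systems. Substituting it into $f_{u-j}+c_1$ and $g_{u-j}+c_2$ gives two polynomials in $j$ variables, which we denote by $P_j$ and $Q_j$. Call $S$ \emph{bad} if one of the following holds:
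\begin{enumerate}[label=(\alph*)]
\item $1$ is active, and either $P_1$ is the zero polynomial or $aQ_1-P_1^2$ is the zero polynomial for some $a\in\mathcal A$;
\item $2$ is active, and $P_2$ and $Q_2$ have a common nonconstant factor.
\end{enumerate}

\begin{claim}\label{claim:bad}
Every set $S$ of size $r+1$ or $r+2$ is bad with probability at most $q^{-16}$.
\end{claim}

\begin{proof}
Fix the boxes and the linear systems. Substitution is a surjective linear map between the spaces of polynomials of degree at most $16$. So, for an active $j$, the polynomials $P_j$ and $Q_j$ are independent and uniform among those of degree at most $16$ in $j$ variables.

There are $q^{17}$ such polynomials in one variable. Hence (a) has probability at most $(m+1)q^{-17}$.

For (b), the probability that $P_2=0$ is at most $q^{-17}$. A nonzero $P_2$ has at most $16$ irreducible factors. The multiples of any one of them form a subspace of codimension at least $\binom{18}{2}-\binom{17}{2}=17$. Hence (b) has probability at most $17q^{-17}$. The claim follows since $m+18\le q$.
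\end{proof}

Let $G$ be obtained from $G_0$ by deleting every edge that lies in a bad set.

\begin{claim}\label{claim:free}
In $G$, every $(r+2)$-set spans at most $K$ edges, and every $(r+1)$-set spans at most $K/2$ edges.
\end{claim}

\begin{proof}
Bad sets span no edges of $G$, so let $S$ be a set of size $r+1$ or $r+2$ that is not bad. For an $r$-set $A\subseteq S$, we have $O(A)\subseteq O(S)$ and $w_B(A)\le w_B(S)$ for every box $B$. Put $j=|O(S)|-|O(A)|$. Then
\begin{equation}\label{eq:loss}
j+\sum_B\bigl(w_B(S)-w_B(A)\bigr)=|S|-r.
\end{equation}

We first note that at most $(\Lambda+2)^{|S|-r}$ sets $A$ share a given set $O(A)$ and a given vector $(w_B(A))_B$. Indeed, these data determine every $n_B(A)$, and so they determine how many vertices of $S\setminus A$ lie in each box. Those vertices belong to $S\setminus O(A)$, which has at most $\Lambda+2$ vertices in any box.

Suppose that $|S|=r+2$. We count the edges $A\subseteq S$ according to $j$.

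\emph{Case $j=0$.} Here $O(A)=O(S)$. Removing a vertex from a box that holds more than $\Lambda$ vertices reduces the number of surplus vertices. So the two vertices of $S\setminus A$ lie in boxes $B,B'$, possibly equal, that each hold at most $\Lambda$ vertices of $S$. By \eqref{eq:edge},
$$\gamma(B)+\gamma(B')=\sigma(S)+\psi(O(S)),$$
and the right side does not depend on $A$. By Lemma~\ref{lem:parabolas}, there are at most $\Lambda^2(m^2+9m^{3/2})$ ordered pairs of such vertices. Each edge is counted twice, so this case gives at most $\frac12\Lambda^2(m^2+9m^{3/2})$ edges.

\emph{Case $j=1$.} If such an edge exists, then $1$ is active. By \eqref{eq:loss}, exactly one number $w_B$ decreases, and it decreases by one. Write $B=(a,x)$. Then \eqref{eq:edge} says that the point $z=z_{O(A)}$ of the line $\Pi_1$ satisfies
$$P_1(z)=x,\qquad Q_1(z)=x^2/a.$$
Thus $z$ is a root of $aQ_1-P_1^2$, a nonzero polynomial of degree at most $32$. There are at most $32m$ choices of $(a,z)$, and each determines $B$ and $O(A)$. This case gives at most $32m(\Lambda+2)^2$ edges.

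\emph{Case $j=2$.} If such an edge exists, then $2$ is active. No number $w_B$ changes, so $z_{O(A)}$ is a common zero of $P_2$ and $Q_2$. These polynomials are coprime over $\F_q$, and hence over its algebraic closure. By B\'ezout's theorem, they have at most $256$ common zeros. This case gives at most $256(\Lambda+2)^2$ edges.

By \eqref{eq:K}, the three bounds add up to at most $K$.

Now suppose that $|S|=r+1$. If $j=0$, then \eqref{eq:edge} determines $\gamma(B)$, where $B$ is the box of the missing vertex. This leaves at most $m$ boxes and at most $m\Lambda$ edges. If $j=1$, then no $w_B$ changes and $z_{O(A)}$ is a root of the nonzero polynomial $P_1$. This leaves at most $16(\Lambda+2)$ edges. The total is at most $K/2$, again by \eqref{eq:K}.
\end{proof}

Each $r$-set lies in at most $N+\binom N2\le N^2=r^6\le q^{12}$ sets of size $r+1$ or $r+2$. By Claim~\ref{claim:bad}, it lies in a bad set with probability at most $q^{-4}$. Together with Claim~\ref{claim:density}, this shows that some outcome satisfies
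$$\frac{|G|}{\binom Nr}\ge\frac1{q^2}\left(1-\frac{r\theta+2}{q}\right)-\frac1{q^4}\ge\frac1{q^2}\left(1-\frac{r\theta+3}{q}\right).$$
Since $K\ge4$, Claim~\ref{claim:free} allows us to apply Lemma~\ref{lem:blowup} with $t=2$. As $r^2/(2N)\le1/r$, the theorem follows.
\end{proof}

It remains to choose the parameters. For large $k$ we use Theorem~\ref{thm:general}, whose proof in Section~\ref{sec:general} relies only on Lemmas~\ref{lem:blowup} and~\ref{lem:chernoff}.

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:two}]
The upper bound is \eqref{eq:average}. By increasing $C$, we may assume that $k$ is large, and then so is $r$. If $k\ge\sqrt r$, Theorem~\ref{thm:general} with $t=2$ gives a relative error of $O(\sqrt{(\log k)/k})$, which suffices.

Assume that $k<\sqrt r$, and put
$$K=k-1,\qquad \eta=k^{-1/9},\qquad m=\lceil\eta^{-2}\rceil,\qquad y=\frac{(1+8\eta)r}{\sqrt{2K}}.$$
Then $y\ge r^{3/4}/2$ and $\eta\ge r^{-1/18}$. By Ingham's theorem~\cite{Ingham}, the interval $[y,y+y^{2/3}]$ contains a prime $q$ once $y$ is large. This prime satisfies
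$$y\le q\le(1+\eta)y\qquad\text{and}\qquad q\ge\max\{6m^2,\sqrt r,100\}.$$
Let
$$\lambda=\frac r{mq}=\Theta(k^{5/18}),\qquad \Lambda=\left\lceil\frac{\lambda}{1-\eta}\right\rceil.$$

Since $\eta\lambda\to\infty$ with $k$, we have $\Lambda+2\le(1+2\eta)\lambda$. Since $m^{-1/2}\le\eta$, we have $m^2+9m^{3/2}+64m+512\le(1+10\eta)m^2$. So the right side of \eqref{eq:K} is at most
$$\frac12\left(\frac rq\right)^2(1+2\eta)^2(1+10\eta)\le K\,\frac{(1+2\eta)^2(1+10\eta)}{(1+8\eta)^2}\le K,$$
and Theorem~\ref{thm:finite} applies.

Lemma~\ref{lem:chernoff} gives $\theta\le e^{-\eta^2\lambda/2}$, where $\eta^2\lambda=\Theta(k^{1/18})$. Hence $r\theta/q\le\sqrt{2K}\,\theta\le\eta$. Also $3/q\le\eta$ and $1/r\le\eta$. We conclude that
$$\pi(r,2,k)\ge\frac{1-O(\eta)}{q^2}=(1-O(\eta))\frac{2K}{r^2}\ge(1-O(\eta))\frac{k-1}{\binom{r+2}{2}}.\qedhere$$
\end{proof}

\section{Results for \texorpdfstring{$r+t$}{r+t} vertices}\label{sec:general}

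To apply Lemma~\ref{lem:blowup}, we must control sets of size $r+j$ for every $j\in[t]$. When $k$ is close to $2^t$ and $j$ is small, such a set may span only a bounded number of edges, so concentration about the mean does not help. We use instead that the mean itself is tiny. The following lemma contains the calculation.

\begin{lemma}\label{lem:levels}
Let $K\ge2^t$, $N=r^2(K+1)$ and $L=\log(r/(12t))$. Suppose that $L\ge128$ and $K\ge2^{18}t\log N$. For $1\le j<t$, put $K_j=2^{j-t}K$. Then
$$(t-j)K_jL\ge4j\log N.$$
\end{lemma}

\begin{proof}
Write $u=t-j$. If $u<16$, then $K_j\ge2^{-16}K\ge4t\log N$, and we are done.

Suppose that $u\ge16$. We have $\log r=L+\log(12t)\le L+3+j+u$ and $\log(K+1)\le\log K_j+u+1$. Therefore
$$\log N\le2L+7+2j+3u+\log K_j.$$
Since $K_j\ge2^j$, we have $j\le K_j$ and $j^2\le2K_j$. We also have $j\log K_j\le(\log_2K_j)(\log K_j)\le2K_j$. It follows that
$$j\log N\le2K_jL+(13+3u)K_j\le2K_jL+16uK_j.$$
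As $u\ge16$ and $L\ge128$, each of the last two terms is at most $uK_jL/8$.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:general}]
The upper bound is \eqref{eq:average}. Let $K=k-1$, and define $N$, $L$ and $K_j$ as in Lemma~\ref{lem:levels}, with $K_t=K$. For a large enough $C$, the assumption $r\ge Ct$ gives $L\ge128$. We may also assume that $K\ge2^{18}t\log N$, since otherwise the claimed lower bound is negative for large $C$. Put
$$\delta=2\sqrt{\frac{t\log N}{K}},\qquad p=(1-\delta)\frac{K}{\binom{r+t}{t}}.$$
Form $G_0$ by including each $r$-subset of $[N]$ independently with probability $p$. For $j\in[t]$, call an $(r+j)$-set \emph{overloaded} if it spans more than $K_j$ edges.

Fix an $r$-set $A$ and condition on $A\in G_0$. Let $S\supset A$ have size $r+j$, and let $X$ be the number of other edges in $S$. This is a binomial random variable. We show that
\begin{equation}\label{eq:overload}
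\PP(S\text{ is overloaded}\mid A\in G_0)\le N^{-2j}.
\end{equation}

If $j=t$, then $\EE X\le(1-\delta)K$, and $S$ is overloaded only if $X\ge K$. By Lemma~\ref{lem:chernoff}, this has probability at most $e^{-\delta^2K/2}=N^{-2t}$.

If $j<t$, write $u=t-j$. Then
$$\EE X\le p\binom{r+j}{j}\le K\prod_{i=j+1}^t\frac{i}{r+i}\le K_j\left(\frac{2t}{r}\right)^u.$$
Since $K_j\ge2$, the set $S$ is overloaded only if $X\ge K_j/2$. Lemmas~\ref{lem:chernoff} and~\ref{lem:levels} bound the probability of this event by
$$\left(2e\left(\frac{2t}{r}\right)^u\right)^{K_j/2}\le\left(\frac{12t}{r}\right)^{uK_j/2}=e^{-uK_jL/2}\le N^{-2j}.$$
This proves \eqref{eq:overload}.

Let $G$ be obtained by deleting every edge that lies in an overloaded set. By \eqref{eq:overload}, a given edge of $G_0$ is deleted with conditional probability at most $\sum_{j\ge1}N^jN^{-2j}\le2/N$. So some outcome has $|G|\ge p(1-2/N)\binom Nr$. Every outcome satisfies the hypothesis of Lemma~\ref{lem:blowup}, and hence
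$$\pi(r,t,k)\ge\left(1-\frac1{2k}\right)\left(1-\frac2N\right)(1-\delta)\frac{k-1}{\binom{r+t}{t}}.$$
Finally, $\log N\le2\log(rk)$, so each of the three error terms is $O(\sqrt{t\log(rk)/k})$.
\end{proof}

\begin{proof}[\bfseries Proof of Corollary~\ref{cor:applications}]
In all three cases $k\to\infty$. By \eqref{eq:average}, it is enough to show that $\pi(r,t,k)=(1+o(1))(k-1)/\binom{r+t}{t}$.

Case (i) follows from Theorem~\ref{thm:two}.

In case (ii), we use $t<\log_2k$ to obtain
$$\frac{t\log(rk)}{k}\le\frac{t\log r}{k}+\frac{(\log_2k)(\log k)}{k}\longrightarrow0,$$
and then apply Theorem~\ref{thm:general}.

In case (iii), the function $t2^{-t}$ is decreasing for $t\ge2$, so
$$\frac{t\log r}{k}\le t2^{-t}\log r\le2(\log\log r)(\log r)^{1-2\log2}\longrightarrow0.$$
Thus (iii) is a special case of (ii).
\end{proof}

\end{document}
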